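\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hq}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Carleman's inequality in higher dimensions]{Carleman's inequality for harmonic vector fields\\ and monogenic functions in higher dimensions}
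\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether Carleman's inequality between Hardy and Bergman norms extends to $\R^n$, $n\geq3$, with a constant independent of the domain. We prove that, on domains of unit diameter, the $L^p$ norm of a harmonic vector field is uniformly controlled by its boundary $L^p$ norm if and only if $p=1$ or $p=2$. We deduce that Carleman's inequality fails, with any constant, for all $p\neq2$. For $p=2$, we show that its sharp form fails for monogenic functions in $\R^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In his proof of the isoperimetric inequality for minimal disks, Carleman \cite{Carleman} introduced the estimate
\begin{equation}\label{eq:plane}
\int_\Omega|f|^{2p}\leq\frac1{4\pi}\Big(\int_{\partial\Omega}|f|^p\Big)^2.
\end{equation}
It holds for every $p>0$, every smooth bounded simply connected planar domain $\Omega$, and every holomorphic function $f$ continuous up to the boundary; see also \cite{Vukotic}. The constant depends neither on $p$ nor on $\Omega$, and $f=1$ gives the classical isoperimetric inequality. For the programme of carrying this circle of ideas over to harmonic vector fields in $\R^n$, we refer to \cite{GK} and to the survey \cite{BK}.

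Here we show that the picture changes completely when $n\geq3$. Even the weakest natural consequence of \eqref{eq:plane} survives for exactly two exponents, $p=1$ and $p=2$. In particular, it fails between them. We also show that, for the conformally invariant exponent in $\R^3$, the isoperimetric constant is not admissible for monogenic functions.

\subsection{Harmonic vector fields and monogenic functions}

In what follows $n\geq3$, a \emph{domain} is a bounded connected open set $\Omega\subset\R^n$ with $C^\infty$ boundary, and $\nu$ is its outer unit normal. Integrals on $\partial\Omega$ are taken with respect to surface measure.

A \textbf{harmonic vector field} on $\Omega$ is a map $F\in C^\infty(\overline\Omega;\R^n)$ such that
\[
\dv F=0\quad\text{and}\quad\partial_iF_j=\partial_jF_i\quad\text{for all }i,j.
\]
This is the generalized Cauchy--Riemann system of Stein and Weiss \cite{SW60}. Its solutions are, locally, the gradients of harmonic functions.

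For $n=3$ there is a second classical substitute for holomorphic functions. We identify $\R^3$ with the imaginary part of the quaternions $\Hq$, with units $e_1,e_2,e_3$, and consider the Dirac operator
\[
D:=e_1\partial_1+e_2\partial_2+e_3\partial_3.
\]
A function $F\in C^\infty(\overline\Omega;\Hq)$ is \textbf{monogenic} if $DF=0$. The harmonic vector fields are the monogenic functions with zero real part.

\subsection{The extension problem}

By scaling, the counterpart of \eqref{eq:plane} in $\R^n$ is
\begin{equation}\label{eq:Carleman}
\Big(\int_\Omega|F|^{\frac{np}{n-1}}\Big)^{\frac{n-1}{n}}\leq C\int_{\partial\Omega}|F|^p.
\end{equation}
This is the isoperimetric inequality for the length element $|F|^{p/(n-1)}|dx|$. Constant fields on the unit ball $B_1$ show that $C$ cannot be smaller than $I_n:=n^{-1}|B_1|^{-1/n}$.

\begin{question}\label{q:main}
Given $n\geq3$ and $p>0$, does \eqref{eq:Carleman} hold with $C=I_n$ for all domains and all harmonic vector fields (or, if $n=3$, all monogenic functions)? Does it hold with some constant $C=C(n,p)$?
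\end{question}

On balls, \eqref{eq:Carleman} does hold with $C=I_n$ for all $p\geq2$. Indeed, $|F|^{q}$ is subharmonic for $q\geq\frac{n-2}{n-1}$ by \cite{SW60,SW68}, and one can apply the sharp inequality for harmonic extensions of Hang, Wang, and Yan \cite{HWY} with $q=\frac{p(n-2)}{2(n-1)}$. The best constant in that scalar inequality depends on the domain \cite{HWY}. However, the same happens for harmonic functions in the plane, where \eqref{eq:plane} holds nonetheless. So the issue is whether the first order system compensates for the geometry.

By H\"older's inequality, \eqref{eq:Carleman} implies the Faber--Krahn-type estimate $\int_\Omega|F|^p\leq C|\Omega|^{1/n}\int_{\partial\Omega}|F|^p$, and therefore the much weaker one
\begin{equation}\label{eq:weak}
\int_\Omega|F|^p\leq C\diam(\Omega)\int_{\partial\Omega}|F|^p.
\end{equation}

The closest negative results that we know of come from the work of Wolff \cite{Wolff}. He showed that, for small $p$, the boundary $L^p$ norm does not control a harmonic gradient even in a half-space; see also Aleksandrov and Kargaev \cite{AK}. This phenomenon is confined to $p<\frac{n-2}{n-1}$ by subharmonicity. Wolff also built snowflake domains whose harmonic measure has dimension different from $n-1$; see \cite{LVV} for general $n$. That construction concerns the gradient of the Green function and exponents near $p=1$. To our knowledge, Question~\ref{q:main} has remained open for all $p\geq2$.

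\section{Main results}

\subsection{The admissible exponents}

Our first result determines when \eqref{eq:weak} holds.

\begin{theorem}\label{th:exponents}
Let $n\geq3$ and $0<p<\infty$. There exists $C=C(n,p)$ such that \eqref{eq:weak} holds for all domains $\Omega\subset\R^n$ and all harmonic vector fields $F$ on $\Omega$ if and only if $p\in\{1,2\}$.
\end{theorem}

The two positive cases follow from classical identities. The negative part is a consequence of the next theorem, which shows that counterexamples exist near every domain and every harmonic function, with no change of topology.

\begin{theorem}\label{th:flex}
Let $n\geq3$ and $p\in(0,\infty)\setminus\{1,2\}$. Let $\Omega_0$ be a domain, $h_0$ a harmonic function in a neighborhood of $\overline{\Omega_0}$, $K\subset\Omega_0$ a compact set, and $\eps>0$. Then there exist a diffeomorphism $\Theta$ of $\R^n$ with $\sup_x|\Theta(x)-x|<\eps$, and a harmonic function $h$ in a neighborhood of the closure of $\Omega:=\Theta(\Omega_0)$, such that
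\[
K\subset\Omega,\qquad\sup_K|\nabla h-\nabla h_0|<\eps,\qquad\text{and}\qquad\int_{\partial\Omega}|\nabla h|^p<\eps.
\]
\end{theorem}

\begin{corollary}\label{cor:Carleman}
Let $n\geq3$ and $p\neq2$. There is no constant $C$ for which \eqref{eq:Carleman} holds for all simply connected domains and all gradients of harmonic functions. In particular, for $n\geq4$ the length elements $|\nabla h|\,|dx|$, with $h$ harmonic, satisfy no uniform isoperimetric inequality.
\end{corollary}

These results are proven in Section~\ref{sec:exponents}. We follow Wolff \cite{Wolff} in corrugating the boundary at finer and finer scales, and the gain at each step comes from his cubic form $\int(\partial_nv)^3-3\,\partial_nv\,|\nabla'v|^2$, which vanishes identically only in the plane. Two further ingredients give the full range of exponents. First, we impose no boundary condition, and we tune the corrugation to $p$ so that the quadratic term disappears. The cubic term then carries the factor $p(p-1)(p-2)$. This works only where the field is nearly normal to the boundary, a property that the iteration destroys. Second, we restore this property on average by means of two-dimensional corrugations modeled on the equality case of \eqref{eq:plane}, which leave the boundary integral unchanged.

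\subsection{The conformal exponent in $\R^3$}

When $n=3$ and $p=2$, inequality \eqref{eq:Carleman} for monogenic functions is invariant under M\"obius transformations, and $I_3=(36\pi)^{-1/3}$. The previous construction gives nothing in this case. Nevertheless, the sharp inequality is false.

\begin{theorem}\label{th:conformal}
There exist a domain $\Omega\subset\R^3$, obtained by removing finitely many disjoint closed balls from a ball, and a monogenic function $u$ on $\Omega$ such that
\[
\Big(\int_\Omega|u|^3\Big)^{2/3}>I_3\int_{\partial\Omega}|u|^2.
\]
\end{theorem}

Together with Corollary~\ref{cor:Carleman}, this shows that \emph{there is no exponent $p$ for which the sharp Carleman inequality extends to monogenic functions in $\R^3$}.

The proof, given in Section~\ref{sec:conformal}, uses clusters of small holes without mirror symmetry. A thin layer of such clusters rotates a monogenic function while damping it, and the rotation adds nothing to the boundary integral. This allows us to join a constant inside the unit sphere to a decaying solution outside, which is cheaper than cutting the constant off.

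\begin{remark}
We do not settle all of Question~\ref{q:main} for $p=2$. We do not know whether \eqref{eq:Carleman} holds in that case with some larger constant, nor whether $C=I_n$ is admissible for vector fields. The function in Theorem~\ref{th:conformal} has a nonzero real part.
\end{remark}

\section{The admissible exponents}\label{sec:exponents}

We first treat $p=1$ and $p=2$. Then we construct the two periodic corrugations of a half-space, transplant them to curved boundaries, and iterate.

\subsection{The exponents $1$ and $2$}

\begin{proposition}\label{pr:positive}
Let $F$ be a harmonic vector field on $\Omega$, and let $R$ be the radius of a ball of volume $|\Omega|$. Then
\[
\int_\Omega|F|\leq3R\int_{\partial\Omega}|F|
\qquad\text{and}\qquad
\int_\Omega|F|^2\leq\frac{\diam(\Omega)}{n-2}\int_{\partial\Omega}|F|^2.
\]
\end{proposition}

\begin{proof}
Set $k(x):=x/(|\partial B_1||x|^n)$, the gradient of the fundamental solution of $\Delta$. Applying the identity $\Delta V_j=\partial_j\dv V+\sum_i\partial_i(\partial_iV_j-\partial_jV_i)$ to the distribution $V=F1_\Omega$, we obtain the Cauchy formula
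\[
F(x)=-\int_{\partial\Omega}\big((F\cdot\nu)k+(k\cdot\nu)F-(k\cdot F)\nu\big),\qquad x\in\Omega,
\]
where $F$ and $\nu$ are evaluated at $y\in\partial\Omega$, and $k$ at $x-y$. The first estimate follows, because $\int_\Omega|k(x-y)|\,dx\leq\int_{B_R}|k|=R$.

The second estimate is Rellich's identity. The matrix field
\begin{equation}\label{eq:stress}
T:=|F|^2\,\mathrm{Id}-2F\otimes F
\end{equation}
is symmetric and divergence free. Its trace is $(n-2)|F|^2$, and $|T\nu|=|F|^2$. Hence, for any $x_0\in\Omega$,
\[
(n-2)\int_\Omega|F|^2=\int_{\partial\Omega}T\nu\cdot(x-x_0)\leq\diam(\Omega)\int_{\partial\Omega}|F|^2.\qedhere
\]
\end{proof}

\subsection{Corrugations of a half-space}

We now fix $p\in(0,\infty)\setminus\{1,2\}$. We write $x=(x',x_n)$ and denote by $\nabla'$ the gradient in $x'$. A \textbf{corrugation} is a pair $(\phi,g)$ of smooth real functions, periodic in $x'$ with respect to a common lattice of $\R^{n-1}$, with the following properties: $\phi$ is defined on $\R^{n-1}$, $g$ is harmonic in $\{x_n<H\}$ for some $H>\max|\phi|$, and $|g|+|\nabla g|\leq Ce^{cx_n}$ there for some $C,c>0$.

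Let $\langle\cdot\rangle$ be the mean in $x'$ over a period cell, and set $N:=(-\nabla\phi,1)$. For $\xi\in\R^n$ and a continuous function $\cE$ on $\R^n\times\partial B_1$, define
\[
M(\cE;\xi,\phi,g):=\Big\langle\cE\Big(\xi+\nabla g(x',\phi(x')),\frac N{|N|}\Big)|N|\Big\rangle.
\]
This is the integral of $\cE(\xi+\nabla g,\nu)$ on the boundary of $\{x_n<\phi\}$, per unit of horizontal area. We will use the two continuous, rotation invariant integrands
\[
P(\xi,\nu):=|\xi|^p\qquad\text{and}\qquad S(\xi,\nu):=|\xi|^{p-1}|\xi-(\xi\cdot\nu)\nu|,
\]
with $S(0,\nu):=0$. Note that $0\leq S\leq P$, and that $S/P$ is the sine of the angle between $\xi$ and $\nu$.

The first corrugation decreases $P$ when the field is nearly normal.

\begin{lemma}\label{lm:normal}
There exist $s_0,\kappa_0\in(0,1)$ such that, whenever $S(\xi,e_n)\leq s_0|\xi|^p$, some corrugation satisfies $M(P;\xi,\phi,g)\leq\kappa_0|\xi|^p$.
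\end{lemma}

\begin{proof}
It suffices to find one corrugation with $M(P;e_n,\phi,g)<1$. Indeed, $M$ is continuous in $\xi$, and $M(P;\lambda\xi,\phi,\lambda g)=|\lambda|^pM(P;\xi,\phi,g)$ for all $\lambda\in\R$.

Since $n\geq3$, there are unit vectors $k_1,k_2,k_3\in\R^{n-1}$ with $k_1+k_2+k_3=0$. For small $t\in\R$, set
\[
v(x'):=\sum_{j=1}^3\cos(k_j\cdot x'),\qquad g:=te^{x_n}v,\qquad\phi:=-ptv.
\]
Let $F:=e_n+\nabla g$, and write $F=(a,1+b)$ on the graph of $\phi$. Then
\begin{equation}\label{eq:ab}
a=t\nabla v+O(t^2),\qquad b=tv+O(t^2),\qquad\nabla\phi=-pa+O(t^2).
\end{equation}

The fields $F$ and $2F_nF-|F|^2e_n$ are periodic and divergence free (see \eqref{eq:stress}), and they tend to $e_n$ as $x_n\to-\infty$. Thus both have mean flux $1$ through the graph, that is,
\[
\langle1+b-a\cdot\nabla\phi\rangle=1=\big\langle(1+b)^2-|a|^2-2(1+b)\,a\cdot\nabla\phi\big\rangle.
\]
Equivalently, the functions
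\[
J_1:=b-a\cdot\nabla\phi\qquad\text{and}\qquad J_2:=b^2-|a|^2-2b\,a\cdot\nabla\phi
\]
have mean zero. With $c_p:=p(p-1)(p-2)/6$, a Taylor expansion gives
\begin{align*}
|F|^p|N|={}&1+pJ_1+\tfrac{p(p-1)}2J_2+\tfrac12|\nabla\phi+pa|^2+c_pb^3\\
&+b\Big(\tfrac{p(p-2)}2|a|^2+\tfrac p2|\nabla\phi|^2+p(p-1)\,a\cdot\nabla\phi\Big)+O(t^4).
\end{align*}
By \eqref{eq:ab}, we have $|\nabla\phi+pa|^2=O(t^4)$, and the last parenthesis equals $-3c_p|a|^2+O(t^3)$. Therefore,
\[
M(P;e_n,\phi,g)=1+c_pt^3\big\langle v^3-3v|\nabla v|^2\big\rangle+O(t^4).
\]
Now $\langle v^3\rangle=6\langle\prod_j\cos(k_j\cdot x')\rangle=\frac32$. Since $-\Delta v=v$, we also have $\langle v|\nabla v|^2\rangle=\frac12\langle\nabla(v^2)\cdot\nabla v\rangle=\frac12\langle v^3\rangle$. We conclude that
\[
M(P;e_n,\phi,g)=1-\frac{p(p-1)(p-2)}8\,t^3+O(t^4),
\]
which is less than $1$ for small $t$ of the appropriate sign.
\end{proof}

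The second corrugation preserves $P$ exactly, and decreases $S$ when the field is oblique.

\begin{lemma}\label{lm:oblique}
Given $s_0\in(0,1)$, there exists $\kappa_1\in(0,1)$ such that, whenever $S(\xi,e_n)>s_0|\xi|^p$, some corrugation satisfies
\[
M(P;\xi,\phi,g)=|\xi|^p\qquad\text{and}\qquad M(S;\xi,\phi,g)=\kappa_1S(\xi,e_n).
\]
\end{lemma}

\begin{proof}
After a normalization and a rotation fixing $e_n$, we may assume that $\xi=\cos\theta\,e_1-\sin\theta\,e_n$. Then $S(\xi,e_n)=|\cos\theta|>s_0$. All functions below depend only on $z:=x_1+ix_n$. For $0<t\leq1/10$, set
\[
w(z):=z+ite^{-iz},\qquad\text{so that}\qquad w'=1+te^{-iz},\quad\im w=x_n+te^{x_n}\cos x_1.
\]
In the strip $|x_n|\leq1$ the function $\im w$ has positive derivative in $x_n$, and it changes sign between $x_n=\pm\frac12$. Hence its zero set there is the graph of a smooth, even, $2\pi$-periodic function $\phi(x_1)$ with $|\phi|<\frac12$.

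For $x_n\leq1$ we have $|te^{-iz}|<\frac12$. Thus $f:=e^{i\theta}(w')^{1/p}$, with the principal branch, is a convergent power series in $e^{-iz}$ with constant term $e^{i\theta}$. Let $g$ be the real part of the primitive of $f-e^{i\theta}$ that vanishes as $x_n\to-\infty$. Then $(\phi,g)$ is a corrugation, and $F:=\xi+\nabla g$ satisfies $F_1-iF_n=f$.

Along the graph, $w$ is real and increases by $2\pi$ over a period. Its derivative in $x_1$, namely $\rho:=w'\cdot(1+i\phi')$, is therefore real, never zero, and of mean $1$. It follows that $\rho=|w'||N|=|F|^p|N|$, which gives $M(P;\xi,\phi,g)=1$.

It also follows that the unit tangent to the graph is $e^{-i\psi}$, where $\psi:=\arg w'$. The tangential component of $F$ is then $\re(fe^{-i\psi})=|F|\cos(\theta+q\psi)$, with $q:=\frac1p-1\neq0$. Fix $t$, depending only on $p$ and $s_0$, so small that $|q\psi|<s_0$. Then $\cos(\theta+q\psi)$ has the sign of $\cos\theta$. Since $\rho$ is even and $\psi$ is odd in $x_1$,
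\[
M(S;\xi,\phi,g)=\big\langle\rho\,|\cos(\theta+q\psi)|\big\rangle=|\cos\theta|\,\big\langle\rho\cos(q\psi)\big\rangle.
\]
The number $\kappa_1:=\langle\rho\cos(q\psi)\rangle$ does not depend on $\theta$. It lies in $(0,1)$ because $\psi$ does not vanish identically.
\end{proof}

Choose $\eta>0$ with $\kappa_0(1+\eta)<1$, and set
\[
\cE:=P+\eta S,\qquad\kappa:=\max\Big\{\kappa_0(1+\eta),\ \frac{1+\eta\kappa_1s_0}{1+\eta s_0}\Big\}<1.
\]
Since $P\leq\cE\leq(1+\eta)P$, the two lemmas show that for every $\xi\in\R^n$ there is a corrugation with
\begin{equation}\label{eq:contraction}
M(\cE;\xi,\phi,g)\leq\kappa\,\cE(\xi,e_n).
\end{equation}

\subsection{Corrugations of a domain}

We now pass from \eqref{eq:contraction} to curved boundaries. As there is no boundary condition to preserve, the errors produced by cutoff functions can be removed with a Newtonian potential.

\begin{proposition}\label{pr:step}
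Let $\Omega$ be a domain, $h$ a harmonic function near $\overline\Omega$, $K\subset\Omega$ a compact set, and $\eps>0$. There exist a diffeomorphism $\Theta$ of $\R^n$ with $\sup_x|\Theta(x)-x|<\eps$, and a harmonic function $h^*$ near the closure of $\Omega^*:=\Theta(\Omega)$, such that $K\subset\Omega^*$, $\sup_K|\nabla h^*-\nabla h|<\eps$, and
\[
\int_{\partial\Omega^*}\cE(\nabla h^*,\nu)\leq\kappa\int_{\partial\Omega}\cE(\nabla h,\nu)+\eps.
\]
\end{proposition}

\begin{proof}
Fix $\eps'>0$.

\emph{Step 1: modification near one point.} Given a point of $\partial\Omega$, take it as the origin and rotate so that $\nu(0)=e_n$. Near $0$ we have $\Omega=\{x_n<\gamma(x')\}$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Let $(\phi,g)$ satisfy \eqref{eq:contraction} for $\xi:=\nabla h(0)$. The function $m(t):=M(\cE;\xi,t\phi,tg)$ is continuous on $[0,1]$. Hence, if $B'$ is the unit ball of $\R^{n-1}$, we can choose $\chi\in C_c^\infty(B')$, with $0\leq\chi\leq1$ and $\chi=1$ on most of $B'$, so that
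\begin{equation}\label{eq:chi}
\frac1{|B'|}\int_{B'}m(\chi(x'))\,dx'<\kappa\,\cE(\xi,e_n)+\eps'.
\end{equation}
Take also $\tilde\chi\in C_c^\infty(B')$ equal to $1$ near $\supp\chi$. For small $r$ and for $\delta\ll r^2$, set
\[
\chi_r:=\chi(\cdot/r),\qquad\gamma_r:=(1-\tilde\chi(\cdot/r))\gamma,\qquad\gamma_{r,\delta}:=\gamma_r+\delta\chi_r\,\phi(\cdot/\delta).
\]
We replace the graph of $\gamma$ by that of $\gamma_{r,\delta}$, and call the new domain $\Omega_\delta$. The change takes place in a compact subset of the ball $B_r$. By moving points vertically, $\Omega_\delta$ is the image of $\Omega$ under a diffeomorphism which is the identity outside $B_r$. We take $r$ so small that $h$ is harmonic near $\overline{B_r}$.

Next, choose $\max|\phi|<H_1<H_2<H$, and a smooth function $\zeta$ equal to $1$ on $(-\infty,H_1]$ and to $0$ on $[H_2,\infty)$. Define, on all of $\R^n$,
\[
g_\delta:=\zeta(x_n/\delta)\,\delta\chi_r(x')g(x/\delta),\qquad
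\varrho_\delta:=\zeta(x_n/\delta)\,\Delta\big(\delta\chi_r(x')g(x/\delta)\big).
\]
Since $g$ is harmonic, $|\varrho_\delta|\leq C_re^{-c|x_n|/\delta}1_{\{|x'|\leq r\}}$. Thus $\varrho_\delta\to0$ in $L^1\cap L^{2n}$ as $\delta\to0$. By H\"older's inequality, its Newtonian potential $v_\delta$, which solves $\Delta v_\delta=\varrho_\delta$, satisfies $\sup_{\R^n}|\nabla v_\delta|\to0$.

The function $g_\delta-v_\delta$ is harmonic outside the compact set $\supp\chi_r\times[H_1\delta,H_2\delta]$. This set lies in $B_r$, strictly above the graph of $\gamma_{r,\delta}$. Consequently, $h_\delta:=h+g_\delta-v_\delta$ is harmonic near $\overline{\Omega_\delta}$. Moreover,
\begin{equation}\label{eq:outside}
\nabla(g_\delta-v_\delta)\to0\quad\text{uniformly on }\R^n\setminus B_r\text{ as }\delta\to0.
\end{equation}

\emph{Step 2: the boundary integral.} Write $y:=x'/\delta$. On $\partial\Omega_\delta\cap B_r$ we have, uniformly as $\delta\to0$,
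\[
\nabla h_\delta=\nabla h(x',\gamma_r)+\chi_r\nabla g\big(y,\chi_r\phi(y)\big)+o(1),\qquad
\nabla\gamma_{r,\delta}=\nabla\gamma_r+\chi_r\nabla\phi(y)+o(1).
\]
The main terms are continuous in $(x',y)$ and periodic in $y$. Therefore the limit
\[
L(r):=\lim_{\delta\to0}\int_{\partial\Omega_\delta\cap B_r}\cE(\nabla h_\delta,\nu)
\]
exists, and it is computed by averaging in $y$ and then integrating in $x'$. For $|x'|<r$ we have $\nabla\gamma_r=O(r)$ and $\nabla h(x',\gamma_r)=\xi+O(r)$. Hence $L(r)/|rB'|$ tends to the left-hand side of \eqref{eq:chi} as $r\to0$. It follows that, for all sufficiently small $r$,
\begin{equation}\label{eq:patch}
L(r)\leq\int_{\partial\Omega\cap B_r}\big(\kappa\,\cE(\nabla h,\nu)+\eps'\big).
\end{equation}

\emph{Step 3: covering.} By Vitali's covering theorem, there are finitely many balls as above, with pairwise disjoint closures, disjoint from $K$, and of diameter less than $\eps$, such that the integral of $\cE(\nabla h,\nu)$ on the uncovered part of $\partial\Omega$ is less than $\eps'$. We modify $\Omega$ in all of them, and we add all the corresponding functions $g_\delta-v_\delta$ to $h$. By \eqref{eq:outside}, the different balls do not interact in the limit $\delta\to0$, and the new gradient converges to $\nabla h$ uniformly on $K$. By \eqref{eq:patch}, the limit of the new boundary integral is at most
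\[
\kappa\int_{\partial\Omega}\cE(\nabla h,\nu)+\eps'(|\partial\Omega|+1).
\]
It remains to choose first $\eps'$ and then $\delta$ small enough.
\end{proof}

\subsection{Proofs of the results on the admissible exponents}

\begin{proof}[Proof of Theorem~\ref{th:flex}]
Starting from $(\Omega_0,h_0)$, obtain $(\Omega_j,h_j)$ from $(\Omega_{j-1},h_{j-1})$ by Proposition~\ref{pr:step}, with the same $K$ and with $2^{-j}\eps$ in place of $\eps$. The accumulated displacement and the accumulated error on $K$ are less than $\eps$. The numbers $A_j:=\int_{\partial\Omega_j}\cE(\nabla h_j,\nu)$ satisfy $A_j\leq\kappa A_{j-1}+2^{-j}\eps$, so $A_j\to0$. Since $P\leq\cE$, the pair $(\Omega_j,h_j)$ has the required properties for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exponents}]
For $p\in\{1,2\}$, use Proposition~\ref{pr:positive} and $R\leq\diam(\Omega)$. Otherwise, apply Theorem~\ref{th:flex} with $\Omega_0=B_1$, $h_0=x_1$, $K=\overline{B_{1/2}}$, and $\eps<\frac12$. We get
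\[
\diam(\Omega)\leq3,\qquad\int_\Omega|\nabla h|^p\geq2^{-p}|B_{1/2}|,\qquad\int_{\partial\Omega}|\nabla h|^p<\eps.
\]
As $\eps$ is arbitrarily small, \eqref{eq:weak} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Carleman}]
Inequality \eqref{eq:Carleman} implies \eqref{eq:weak}, and the domains in the previous proof are diffeomorphic to a ball. This covers $p\notin\{1,2\}$. For $p=1$, take the harmonic gradient $F=x/|x|^n$ on the simply connected shell $\{r<|x|<1\}$. Then $\int_{\partial\Omega}|F|=2|\partial B_1|$, whereas $\int_\Omega|F|^{n/(n-1)}=|\partial B_1|\log(1/r)$ is unbounded as $r\to0$. The last assertion of the corollary is the case $p=n-1$.
\end{proof}

\section{The conformal exponent in $\R^3$}\label{sec:conformal}

In this section we prove Theorem~\ref{th:conformal}. Assume that $C_*$ is a finite constant such that
\begin{equation}\label{eq:hyp}
\|u\|_{L^3(\Omega)}^2\leq C_*\int_{\partial\Omega}|u|^2
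\end{equation}
for every ball with finitely many disjoint closed balls removed, and every monogenic function on it. We must show that $C_*>I_3$. We will derive from \eqref{eq:hyp} two successive inequalities on the whole space, and test the second one with a radial function.

Since $D^2=-\Delta$, the Cauchy kernel
\[
G(x):=-\frac{x}{4\pi|x|^3}
\]
is a fundamental solution of $D$. It satisfies $\overline{G(x)}=G(-x)$. Set $\cA:=\{G*f:\,f\in C_c(\R^3;\Hq)\}$. By Liouville's theorem, $\cA$ consists of the continuous functions $u$ that vanish at infinity and satisfy $Du\in C_c$ in the sense of distributions.

For $\delta>0$ and $j\in\Z^3$, let $Q_j$ be the cube of side $\delta$ centered at $x_j:=\delta j$. If $u=G*f\in\cA$, then
\begin{equation}\label{eq:Riemann}
\sup_j\,\sup_{x\in Q_j}\Big|\sum_{i\neq j}G(x-x_i)f(x_i)\delta^3-u(x_j)\Big|\to0\qquad\text{as }\delta\to0.
\end{equation}
Indeed, for fixed $d>0$ and $\delta<d$, the points within distance $d$ of $x$ contribute $O(d)$ both to the sum and to the integral defining $u(x)$. The rest is a Riemann sum which converges uniformly in $x$, and $u$ is uniformly continuous.

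\subsection{Spherical holes}

The first step is a homogenization with small holes, in the spirit of Cioranescu and Murat \cite{CM}. Sums of Cauchy kernels centered in small disks were used in the plane by Melnikov \cite{Melnikov}.

\begin{lemma}\label{lm:soft}
Every $u\in\cA$ satisfies $\|u\|_{L^3(\R^3)}^2\leq2C_*\int_{\R^3}|u||Du|$.
\end{lemma}

\begin{proof}
Let $f:=Du$, let $Q$ be a cube containing $\supp f$, and set $w:=(|f|+\eps)/(|u|+\eps)$ with $\eps>0$. For $x_j\in Q$, define $r_j$ by $4\pi r_j^2=\delta^3w(x_j)$. Since $r_j=O(\delta^{3/2})$, the closed balls $\overline{B}(x_j,r_j)$ are disjoint for small $\delta$. Remove them from a large ball $B_R$ to obtain $\Omega_\delta$. The function
\[
u_\delta(x):=\sum_jG(x-x_j)f(x_j)\delta^3
\]
is monogenic on $\Omega_\delta$. By \eqref{eq:Riemann}, uniformly in $j$ and in the unit vector $\omega$,
\[
u_\delta(x_j+r_j\omega)=u(x_j)-\omega\,\frac{f(x_j)}{w(x_j)}+o(1).
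\]
When we integrate the square of the modulus in $\omega$, the cross term vanishes. Also, $u_\delta=O(R^{-2})$ on $\partial B_R$, uniformly for small $\delta$. Hence
\[
\limsup_{\delta\to0}\int_{\partial\Omega_\delta}|u_\delta|^2
\leq\int_Q\Big(w|u|^2+\frac{|f|^2}{w}\Big)+O(R^{-2})
\leq2\int_Q|u||f|+O(\eps)+O(R^{-2}).
\]
On the other hand, \eqref{eq:Riemann} shows that $u_\delta-u\to0$ uniformly outside the balls $B(x_j,\delta^{5/4})$, $x_j\in Q$, whose total volume tends to zero. Thus $\liminf_{\delta\to0}\|u_\delta\|_{L^3(\Omega_\delta)}\geq\|u\|_{L^3(B_R)}$. We apply \eqref{eq:hyp}, and then let $\eps\to0$ and $R\to\infty$.
\end{proof}

\subsection{A chiral inclusion}

The key point is the next lemma. It produces a source of total charge $\alpha+\beta e_3$ at a cost that depends only on $\beta$. The number $\alpha$ is analogous to the mass endomorphism of Ammann, Humbert, and Morel \cite{AHM}, and vanishes for mirror symmetric configurations.

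\begin{lemma}\label{lm:chiral}
There exist real numbers $\alpha\neq0$ and $\beta>0$, and a function $U$ with $U-1\in\cA$, such that
\[
\int_{\R^3}DU=\alpha+\beta e_3\qquad\text{and}\qquad\int_{\R^3}|U||DU|=\beta.
\]
\end{lemma}

\begin{proof}
For $0\leq W\in C_c(\R^3)$, define $U^{(0)}:=1$, $U^{(k+1)}:=G*(WU^{(k)})$, and
\[
m_k:=\int WU^{(k)}=\int G(y_0-y_1)\cdots G(y_{k-1}-y_k)\prod_{i=0}^kW(y_i)\,dy_i.
\]
Conjugating this integral amounts to reversing the order of the variables, so every $m_k$ is real. Since $G$ is purely imaginary, $m_1=0$.

We claim that $m_3\neq0$ for some $W$. Suppose not. Take distinct points $y_0,\dots,y_3$ and $W=\sum_ic_iW_i$, where $c_i\geq0$ and $W_i$ is a nonnegative bump of mass $1$ near $y_i$. Then the coefficient of $c_0c_1c_2c_3$ in the polynomial $m_3$ vanishes. Shrinking the bumps, we obtain
\[
\sum_\pi\re\big(G(y_{\pi(0)}-y_{\pi(1)})\,G(y_{\pi(1)}-y_{\pi(2)})\,G(y_{\pi(2)}-y_{\pi(3)})\big)=0,
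\]
where $\pi$ runs over the permutations of $\{0,1,2,3\}$. Recall that $\re(xyz)=-\det(x,y,z)$ for imaginary quaternions. With $a_{ij}:=|y_i-y_j|^{-3}$, the last identity becomes
\[
\det(y_1-y_0,\,y_2-y_0,\,y_3-y_0)\sum_\pi\operatorname{sgn}(\pi)\,a_{\pi(0)\pi(1)}a_{\pi(1)\pi(2)}a_{\pi(2)\pi(3)}=0.
\]
The sum is a nonzero polynomial in the six variables $a_{ij}=a_{ji}$. Indeed, the monomial $a_{01}a_{12}a_{23}$ arises only from the identity and from the reversal $(0\,3)(1\,2)$, which are both even. But the edge lengths of nondegenerate tetrahedra fill an open subset of $\R^6$. This contradiction proves the claim.

Fix $W$ with $m_3\neq0$. For small $t>0$, the series $U:=\sum_{k\geq0}t^kU^{(k)}e_3^k$ converges uniformly, and
\[
U=1+G*f,\qquad\text{where }f:=tWUe_3.
\]
Moreover, $\int f=\sum_kt^{k+1}m_ke_3^{k+1}=\alpha+\beta e_3$, with
\[
\alpha=t^4m_3+O(t^6)\qquad\text{and}\qquad\beta=tm_0+O(t^3).
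\]
We fix $t$ so that $\alpha\neq0$ and $\beta>0$. Finally, $\overline{G(x)}=G(-x)$ shows that $\int\bar f\,(G*f)$ is real. Since
\[
\int\bar f\,(G*f)=\int\bar f\,(U-1)=-e_3\int tW|U|^2-\alpha+\beta e_3,
\]
we conclude that $\beta=\int tW|U|^2=\int|U||DU|$.
\end{proof}

Using many small copies of $U$, we can improve Lemma~\ref{lm:soft}. Applied directly, that lemma would give the next estimate with $\sqrt{\alpha^2+\beta^2}$ in place of $\beta$.

\begin{lemma}\label{lm:improved}
Let $0\leq s\in C_c(\R^3)$, and let $\mathbf n(x)\in\R^3$ be unit vectors. If $u\in\cA$ satisfies $Du=s(\alpha+\beta\mathbf n)u$, then
\[
\|u\|_{L^3(\R^3)}^2\leq2C_*\beta\int_{\R^3}s|u|^2.
\]
\end{lemma}

\begin{proof}
Set $f:=Du$ and $r_j:=(\delta^3s(x_j))^{1/2}$. If $r_j=0$, let $U_j:=1$. Otherwise, choose a unit quaternion $q_j$ with $q_je_3\bar q_j=\mathbf n(x_j)$, and set
\[
U_j(x):=q_jU(y)\bar q_j,\qquad\text{where }y:=\bar q_j(x-x_j)q_j/r_j.
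\]
By the chain rule, $DU_j(x)=r_j^{-1}q_j(DU)(y)\bar q_j$. Thus $DU_j$ is supported in a ball of radius $O(\delta^{3/2})$ centered at $x_j$, and Lemma~\ref{lm:chiral} gives
\begin{equation}\label{eq:Uj}
\int|DU_j|\leq Cr_j^2,\qquad\int|U_j||DU_j|=\beta r_j^2,\qquad\Big(\int DU_j\Big)u(x_j)=\delta^3f(x_j).
\end{equation}

Consider $u_\delta:=\sum_j(U_j-1)u(x_j)\in\cA$. Since $U_i-1=G*DU_i$, for $|x-x_i|\geq\delta/2$ and small $\delta$ we have
\[
(U_i(x)-1)u(x_i)=G(x-x_i)f(x_i)\delta^3+O\big(\delta^{9/2}|x-x_i|^{-3}\big).
\]
There are $O(\delta^{-3})$ nonzero terms, so for $x\in Q_j$ the sum of these errors over $i\neq j$ is $O(\delta^{3/2}\log(1/\delta))$. Hence \eqref{eq:Riemann} yields
\[
u_\delta=U_ju(x_j)+o(1)\quad\text{on }Q_j,\text{ uniformly in }j.
\]
From this and \eqref{eq:Uj},
\[
\int|u_\delta||Du_\delta|=\sum_jr_j^2\big(\beta|u(x_j)|^2+o(1)\big)\to\beta\int s|u|^2.
\]
In addition, $U_j-1=O(\delta^{1/2})$ outside $B(x_j,\delta^{5/4})$. As in the proof of Lemma~\ref{lm:soft}, this implies that $\liminf_{\delta\to0}\|u_\delta\|_{L^3(\R^3)}\geq\|u\|_{L^3(\R^3)}$. We conclude by applying Lemma~\ref{lm:soft} to $u_\delta$.
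\end{proof}

\subsection{A thin spherical layer}

\begin{proof}[Proof of Theorem~\ref{th:conformal}]
Write $x=r\omega$ with $|\omega|=1$, and consider $u=a(r)+b(r)\omega$ with $a$ and $b$ real. Since $\omega^2=-1$ and $D\omega=-2/r$,
\[
Du=a'\omega-b'-\frac{2b}{r}.
\]
Thus, for radial $s$, the equation $Du=s(\alpha-\beta\omega)u$ is equivalent to the following one for the complex function $y:=a+ib$:
\begin{equation}\label{eq:ode}
y'=-s(\beta+i\alpha)y-\frac{2i}{r}\im y.
\end{equation}
Fix $0\leq\sigma\in C_c(0,1)$ with $\int\sigma=1$. For small $\lambda>0$ and $0\leq L\leq\pi/|\alpha|$, take
\[
s(r):=\frac L\lambda\,\sigma\Big(\frac{r-1}\lambda\Big),
\]
and let $y$ be the solution of \eqref{eq:ode} which equals $1$ for $r\leq1$. In the variable $\tau:=(r-1)/\lambda$, the last term of \eqref{eq:ode} acquires a factor $\lambda$. Therefore, as $\lambda\to0$,
\[
y(1+\lambda\tau)\to\exp\Big(-(\beta+i\alpha)L\int_0^\tau\sigma\Big)
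\]
uniformly in $\tau\in[0,1]$ and in $L$. In particular, $a(1+\lambda)\to e^{-\beta L}\cos(\alpha L)$. By the intermediate value theorem, we can choose $L=L_\lambda\to\pi/(2|\alpha|)$ so that $a(1+\lambda)=0$.

With this choice, $u$ is a real multiple of $\omega/r^2$ for $r\geq1+\lambda$, and hence $u\in\cA$. Moreover, $u=1$ on $B_1$, and
\[
2\beta\int_{\R^3}s|u|^2\to4\pi\int_0^{\pi/(2|\alpha|)}2\beta e^{-2\beta\ell}\,d\ell=4\pi\big(1-e^{-\pi\beta/|\alpha|}\big).
\]
Lemma~\ref{lm:improved} with $\mathbf n=-\omega$ now gives
\[
C_*\geq\frac{(4\pi/3)^{2/3}}{4\pi\big(1-e^{-\pi\beta/|\alpha|}\big)}=\frac{I_3}{1-e^{-\pi\beta/|\alpha|}}>I_3.
\]
So \eqref{eq:hyp} cannot hold with $C_*=I_3$, which is the assertion of the theorem.
\end{proof}

\end{document}
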